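# Exceptional collections on rational surfaces of nonnegative degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishii, Okawa and Uehara conjectured a description of the exceptional objects and exceptional collections on weak del Pezzo surfaces, and proved it for the Hirzebruch surface $\Sigma_2$. We prove their conjecture in every characteristic and extend it to degree zero. It holds on every rational elliptic surface with a section, whatever the singular fibres. It also holds on every blowup of nine smooth points of an integral plane cubic whose $(-2)$-curves can be contracted. The degree cannot be lowered further: after blowing up ten very general points of a smooth cubic, there are no spherical objects, but infinitely many exceptional bundles have the same class.

## 1. Introduction

Kuleshov and Orlov [KO] described the exceptional objects in the bounded derived category $\mathbf D(X)$ of a del Pezzo surface. Up to shift, they are vector bundles or line bundles on $(-1)$-curves, and they are determined by their classes in $K_0(X)$. Every exceptional collection extends to a full one. The group $G_r=\mathbb Z^r\rtimes \mathrm{Br}_r$ of shifts and mutations acts transitively on the collections of length $r=\operatorname{rank}K_0(X)$.

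When there are $(-2)$-curves, spherical twists destroy the first two statements. The following was proposed as a replacement.

**Conjecture 1.1** ([IOU, Conjecture 1.3]). Let $X$ be a weak del Pezzo surface.

1. Every exceptional object has the form $T_{L_n}\cdots T_{L_1}(F)[m]$. Here the $L_i$ are line bundles on $(-2)$-curves, and $F$ is an exceptional vector bundle or a line bundle on a $(-1)$-curve.
2. Exceptional objects with the same class differ by an even shift and by a product of spherical twists and their inverses that acts trivially on $K_0(X)$. If the rank is nonzero, exactly one exceptional vector bundle has this class up to sign.
3. Every exceptional collection extends to a full one.
4. $G_r$ acts transitively on the exceptional collections of length $r$.

The proviso on the rank in (2) is not written in [IOU], but it is clearly necessary. The main theorem of [IOU] is the case $X=\Sigma_2$. We prove the following.

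**Theorem 1.2 (Main Theorem).** *Let $X$ be a smooth projective rational surface over an algebraically closed field of any characteristic, and assume that $|-K_X|$ contains an integral curve. All four assertions of Conjecture 1.1 hold in each of these cases.*

- **(a)** $K_X^2>0$. *These are exactly the weak del Pezzo surfaces.*
- **(b)** $K_X^2=0$, *and the intersection matrix of the $(-2)$-curves is negative definite (possibly empty).*
- **(c)** $K_X^2=0$ *and* $h^0(-K_X)=2$. *These are the relatively minimal rational elliptic or quasi-elliptic surfaces with a section.*

*If instead $K_X^2<0$ and $X$ has no $(-2)$-curve, both statements in (2) are false.*

The parts of the theorem are proved as follows.

- Assertions (1) and (2) are Corollary 4.5.
- Their limit, the failure of (2) in negative degree, is Proposition 4.6.
- Assertion (3) is Theorem 5.3.
- Assertion (4) is Theorem 6.1.

**Remark 1.3.** The closest earlier work, and the sources of the methods, are these.

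- Kuleshov [Kul] studied exceptional bundles on weak del Pezzo surfaces. Cao and Jiang [CJ] proved (1) for torsion sheaves in type A and degree greater than two.
- For nine very general points in the complex plane, Krah [Kr] proved that maximal collections of line bundles are full and are related by mutations. Like him, we use the numerical theorem of Perling [Pe] and Kuznetsov [Kuz].
- Simplifying cohomology sheaves by twists goes back to Ishii and Uehara [IU]. We follow Hara and Wemyss [HW] in using a perverse heart and twisting along reduced words. The quantity minimized in Section 3 was suggested by the idea of harmonic heights [OAI]; no result of that paper is used.
- Projecting a skyscraper sheaf and restricting to an anticanonical curve is Pirozhkov's method [Pi].

### 1.1. Outline of the paper

Section 2 collects preliminaries. Section 3 shows how to remove the top cohomology sheaf of a complex by twists. We minimize the positive part of the Zariski decomposition of its support, so no classification of rigid sheaves on the $(-2)$-curves is needed.

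Section 4 shows that in cases (a) and (b) a whole collection is determined by its classes up to twists. In case (c), a Fourier–Mukai transform reduces the problem to objects of rank zero. Section 5 proves (3) for a generic surface of degree zero and then specializes. Section 6 proves (4) by induction on the Picard number.

### 1.2. What remains open

Among the surfaces with $K_X^2\ge0$ and an integral anticanonical curve, Theorem 1.2 omits only the Halphen surfaces of index at least two with a reducible fibre. For these we prove (4), and we prove (1) and (2) in rank zero, but not the rest. We do not treat surfaces without an integral anticanonical curve, and we do not decide (1) and (3) in negative degree.

### 1.3. Notation and conventions

Throughout, $X$ is a smooth projective rational surface over $\mathbf k=\bar{\mathbf k}$, with canonical class $K$ and an integral curve $D\in|-K|$. Restriction to $D$ is derived. We write $\mathcal H^i$ and $\mathbf D^{[b,t]}$ for the standard t-structure.

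For a set $J$ of $(-2)$-curves, $B_J$ is the group generated by the twists $T_{\mathcal O_C(a)}$ with $C\in J$. We write $B$ when $J$ consists of all $(-2)$-curves, and $B^0\subset B$ for the subgroup acting trivially on $K_0(X)$. An object is *null* if it is supported on finitely many $(-2)$-curves.

## 2. Preliminaries

By adjunction, a negative curve other than $D$ is a $(-1)$-curve or a $(-2)$-curve, and the $(-2)$-curves are disjoint from $D$. Contracting a $(-1)$-curve preserves our standing assumption.

Every weak del Pezzo surface satisfies this assumption. Indeed, $|-K|$ has no fixed component, and it is base point free if $K^2\ge2$ [De]. If $K^2=1$, a member containing no $(-2)$-curve is integral. If $K^2\geq2$, a general member is irreducible by Bertini. It is reduced when $K$ is primitive, and the remaining surfaces $\mathbb P^2,\Sigma_0,\Sigma_2$ have smooth members.

### 2.1. Twists and rigid sheaves

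We use the relations
$$\Phi T_S\Phi^{-1}=T_{\Phi S},\qquad T_{\mathcal O_C(a)}T_{\mathcal O_C(a+1)}=-\otimes\mathcal O(C),\qquad (T_SE)^\vee=T_{S^\vee}^{-1}(E^\vee) \tag{2.1}$$
from [IU, Lemmas 4.14, 4.15] and [IOU, §2.2].

For classes of rank zero, $\chi(v,w)=-c_1(v)\cdot c_1(w)$. If $v$ has rank zero and $K\cdot c_1(v)=0$, then for every $w$
$$\chi(v,w)=\chi(w,v)=\operatorname{rank}(w)\chi(v)-c_1(v)\cdot c_1(w).\tag{2.2}$$

Since $\operatorname{Ext}^{>2}$ vanishes between sheaves, the usual spectral sequence gives
$$\operatorname{Hom}(E,F[n+1])=0\ \Longrightarrow\ \operatorname{Ext}^1(\mathcal H^iE,\mathcal H^{i+n}F)=0\text{ for all }i.\tag{2.3}$$
So the cohomology sheaves of exceptional or spherical objects are rigid.

We also use *Mukai's lemma* [Kul, Lemma 2.1.4]: if $0\to F\to G\to Q\to0$ is exact, $G$ is rigid and $\operatorname{Hom}(F,Q)=\operatorname{Ext}^2(Q,F)=0$, then $F$ and $Q$ are rigid.

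**Lemma 2.1.** *The torsion subsheaf of a rigid sheaf is zero or pure of dimension one, and the components of its support are negative curves.*

*Proof.* The subsheaf $F$ of sections supported on a given point or irreducible curve is rigid by Mukai's lemma. If $F\ne0$, then $-c_1(F)^2=\chi(F,F)>0$. ∎

**Lemma 2.2.** *Let $G$ be a pure one-dimensional sheaf, and let $\Gamma$ be a $(-1)$-curve or a $(-2)$-curve with $c_1(G)\cdot\Gamma<0$.*

1. *If $\Gamma^2=-1$, then for some $a$ there are nonzero maps $\mathcal O_\Gamma(a)\to G$ and $G\to\mathcal O_\Gamma(a)$.*
2. *If $\operatorname{End}G=\mathbf k$ and $G$ is not a line bundle on $\Gamma$, then $\Gamma^2=-2$, and some $T_{\mathcal O_\Gamma(a)}G$ is a sheaf with strictly smaller support cycle.*

*Proof.* We have $\chi(\mathcal O_\Gamma(a),G)>0$ for all $a$. So $\operatorname{Hom}(\mathcal O_\Gamma(a),G)$ or $\operatorname{Hom}(G,\mathcal O_\Gamma(a)\otimes K)$ is nonzero. The first vanishes for $a\gg0$ and the second for $a\ll0$. Take the largest $a$ for which the first is nonzero. The alternative for $a+1$ gives (1).

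In (2), $\operatorname{Hom}(G,\mathcal O_\Gamma(a))=0$, so $\Gamma^2=-2$ and $\operatorname{Ext}^2(\mathcal O_\Gamma(a),G)=0$. The evaluation map $\operatorname{Hom}(\mathcal O_\Gamma(a),G)\otimes\mathcal O_\Gamma(a)\to G$ is injective by maximality of $a$. Hence the twist is a sheaf, with support cycle $c_1(G)+(c_1(G)\cdot\Gamma)\Gamma$. ∎

A one-dimensional sheaf with $\operatorname{End}=\mathbf k$ is pure, so (2) can be iterated. In particular, a spherical sheaf $G$ supported on the curves of $J$ is $B_J$-equivalent to some $\mathcal O_C(a)$. Hence $T_G\in B_J$.

### 2.2. Restriction to the anticanonical curve

Serre duality gives a triangle
$$\mathbf R\mathrm{Hom}(F,E)^*[-2]\to\mathbf R\mathrm{Hom}(E,F)\to\mathbf R\mathrm{Hom}(E|_D,F|_D).\tag{2.4}$$

Call $E$ *clean* if every morphism $E\to E[n]$ that factors through a null object is zero. This property is preserved by $B$ and by duality. The direct sum of an exceptional collection is clean, because by (2.4) restriction to $D$ is injective on its graded endomorphisms.

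**Lemma 2.3.** *Let $E$ be exceptional. After a shift, $E|_D$ is a sheaf and $\mathcal H^iE$ is null for $i\ne0$.*

- *If $\operatorname{rank}E=0$, then $\mathcal H^0E$ is pure of dimension one, and its support does not contain $D$.*
- *If $\operatorname{rank}E\neq0$, then $E|_D$ is a stable bundle, and $E$ is a vector bundle away from the $(-2)$-curves.*

*An exceptional torsion-free sheaf is locally free.*

*Proof.* By (2.4), $F=E|_D$ has $\mathbf R\mathrm{Hom}(F,F)=\mathbf k\oplus\mathbf k[-1]$. Suppose that its top and bottom cohomology sheaves $M$ and $L$ lie in different degrees. Then $D$ is singular, since otherwise $F$ would split. A nonzero class in $\operatorname{Hom}(M,L)$ or $\operatorname{Ext}^1(M,L)$ would give a nonzero, noninvertible endomorphism of $F$ of degree $\le0$. So both groups vanish.

Let $x$ be the node or cusp of $D$, with maximal ideal $\mathfrak m$. Suppose that $M_x$ is not free. Then $L_x$ is torsion-free, so it is a sum of copies of $\mathcal O_{D,x}$ and $\mathfrak m$ [Ba]. Moreover $\operatorname{Ext}^1(M_x,\mathfrak m)\ne0$. Otherwise every map $M_x\to\mathbf k$ would lift to $\mathcal O_{D,x}$, and $M_x$ would be free. Since $\operatorname{Ext}^1(M,L)$ surjects onto $\operatorname{Ext}^1(M_x,L_x)$, the module $L_x$ is free.

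Thus $M_x$ or $L_x$ is free. Then $\operatorname{Ext}^{\ge2}(M,-)$ or $\operatorname{Ext}^{\ge2}(-,L)$ vanishes on sheaves, and $F$ splits. This contradiction shows that $F$ is a sheaf after a shift.

The sequences
$$0\to\mathcal H^iE\otimes\mathcal O_D\to\mathcal H^iF\to\mathcal Tor_1(\mathcal H^{i+1}E,\mathcal O_D)\to0$$
show that the support of $\mathcal H^iE$ misses $D$ for $i\neq0$, and that $\mathcal Tor_1(\mathcal H^0E,\mathcal O_D)=0$. Lemma 2.1 now gives the first assertion and the case of rank zero.

In nonzero rank, the simple sheaf $F$ is torsion-free. Being perfect, it is locally free. If a proper subsheaf $0\ne F'\subset F$ had slope at least that of $F$, then $\chi(F,F')\ge0$ and $\operatorname{Ext}^1(F,F')\ne0$. This would give a nonzero map $F\to F'$, which is impossible. So $F$ is stable.

Applying the first assertion to $E^\vee$ gives local freeness away from the $(-2)$-curves. Finally, if $E$ is a torsion-free sheaf, then $\mathcal H^1(E^\vee)$ is rigid of finite length, hence zero. ∎

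Let $J$ be a set of $(-2)$-curves with negative definite intersection matrix, possibly empty. Let $Z$ be their union, $U=X\setminus Z$, and $\pi\colon X\to Y$ their contraction to rational double points. Fix the pullback $H_J$ of an ample divisor on $Y$. For a bundle $V$ on $U$ with $V|_D$ stable, put
$$\mu(V)=\big(D\cdot c_1(V),\ H_J\cdot c_1(V)\big)/\operatorname{rank}V,$$
and order these pairs lexicographically.

**Lemma 2.4.** *Assume $K^2\ge0$. If $V\to V'$ is a nonzero map of such bundles, then $\mu(V)\le\mu(V')$, and in case of equality the map is an isomorphism. Moreover $\operatorname{End}V=\mathbf k$ and $\mu(V\otimes K)<\mu(V)$.*

*Proof.* Dividing by a power of the equation of $D$ gives a nonzero map $V|_D\to V'(-nD)|_D$ with $n\ge0$. This proves the inequality for the first coordinates. If they are equal, the map is generically an isomorphism. Its determinant then vanishes on an effective divisor, of positive $H_J$-degree unless it is empty on $U$. For the claim on endomorphisms, subtract the scalar induced on $D$. The last claim follows from $D^2\geq0$ and $H_J\cdot D>0$. ∎

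### 2.3. Deformation

Assume $K^2\ge0$. Let $\Lambda$ be a complete discrete valuation ring of characteristic zero with residue field $\mathbf k$. There is a smooth projective family over $\Lambda$ with special fibre $X$ whose geometric generic fibre $\bar X$ has a smooth anticanonical curve $\bar D$ and satisfies the following:

- if $K^2>0$, then $\bar X$ is a del Pezzo surface;
- if $K^2=0$, then $\operatorname{Pic}\bar X\to\operatorname{Pic}\bar D$ is injective.

Indeed, $\Sigma_0$ and $\Sigma_2$ deform to $\Sigma_0$. Any other $X$ arises by successively blowing up smooth points of a plane cubic. Lift the cubic so that its generic fibre is smooth. Then lift the points one at a time along it, avoiding the countably many relations in its Picard group.

Exceptional collections deform uniquely to $\bar X$. This is compatible with mutations and with an isometry $K_0(X)\cong K_0(\bar X)$; see [IOU, §§2.3–2.4].

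### 2.4. A perverse heart

Keep $J,Z,\pi$ as in §2.2. Let $\mathcal T$ be the torsion class of torsion sheaves $G$ with $R^1\pi_*G=0$, and let $\mathcal F=\mathcal T^\perp$. The image of $\pi^*\pi_*G\to G$ has no $R^1\pi_*$, so a torsion sheaf in $\mathcal F$ is supported on $Z$. Put
$$\mathcal A=\{A\in\mathbf D^{[-1,0]}:\ \mathcal H^{-1}A\in\mathcal F,\ \mathcal H^0A\in\mathcal T\}.$$
We write $\mathcal H^i_{\mathcal A}$ and $\mathbf D_{\mathcal A}^{[b,t]}$ for this t-structure. Objects of $\mathcal A$ have rank $\le0$. The heart is invariant under $\otimes K$, so $\operatorname{Ext}^{>2}$ vanishes on it.

The objects of $\mathcal A$ supported on $Z$ form a Serre subcategory $\mathcal A_Z$. They are exactly the objects of ${}^0\mathrm{Per}(X/Y)$ supported on $Z$. Hence they have finite length. By [VdB, Proposition 3.5.8], the set $\mathcal S$ of simple objects consists of

- the sheaves $\mathcal O_C(-1)$ for $C\in J$, and
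- the objects $\omega_{Z_y}[1]$, where $Z_y$ is the fundamental cycle over a singular point $y$.

They are spherical, and $\chi$ restricts to an affine Cartan matrix over each $y$. Their twists lie in $B_J$ by §2.1. Note also that $\chi(A)\ge0$ for $A\in\mathcal A_Z$.

For $S\in\mathcal S$ and $A\in\mathcal A$, the defining triangles give
$$\begin{aligned}T_SA&\in\mathbf D_{\mathcal A}^{[0,1]},& \mathcal H_{\mathcal A}^1(T_SA)&=\operatorname{Hom}(A,S)^*\otimes S,\\ T_S^{-1}A&\in\mathbf D_{\mathcal A}^{[-1,0]},& \mathcal H_{\mathcal A}^{-1}(T_S^{-1}A)&=\operatorname{Hom}(S,A)\otimes S.\end{aligned}\tag{2.5}$$
For any $E$, the kernel and cokernel of $\mathcal H^i_{\mathcal A}E\to\mathcal H_{\mathcal A}^i(T_SE)$ are sums of copies of $S$.

For a sequence $S_1,\dots,S_k$ in $\mathcal S$, put
$$\Phi_j=T_{S_j}\cdots T_{S_1},\qquad R_j=\Phi_{j-1}^{-1}S_j,\qquad \Gamma_j=\sum_{i\le j}c_1(R_i).$$
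Call the sequence *reduced* if every $R_j$ lies in $\mathcal A$.

**Lemma 2.5.** *For a reduced sequence the following hold.*

1. *$\Phi_k\mathcal A\subset\mathbf D_{\mathcal A}^{[0,1]}$, and $\Phi_k^{-1}S$ lies in $\mathcal A$ or in $\mathcal A[1]$ for every $S\in\mathcal S$.*
2. *If $A\in\mathcal A$ and $\operatorname{Hom}(A,R_j)=0$ for all $j$, then $\Phi_kA\in\mathcal A$. If also $A\in\mathcal A_Z$, then $\Gamma_k\cdot c_1(A)\ge-\operatorname{length}A$.*
3. *The classes $\Gamma_j$ are distinct.*

*Proof.* By (2.5), $\Phi_k^{-1}\mathcal A$ lies in the extension closure of $R_k[1]$ and $\Phi_{k-1}^{-1}\mathcal A$. By induction it lies in $\mathbf D_{\mathcal A}^{[-1,0]}$, so it is a tilt of $\mathcal A$. This gives (1).

The first part of (2) follows inductively from (2.5). Extend length additively to complexes supported on $Z$. Then
$$\operatorname{length}\Phi_jA=\operatorname{length}A+\Gamma_j\cdot c_1(A),$$
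which gives the second part.

For $j<k$, the object $\Phi_jR_k=T_{S_{j+1}}^{-1}\cdots T_{S_{k-1}}^{-1}S_k$ lies in $\mathbf D_{\mathcal A}^{\ge0}\cap\mathbf D_{\mathcal A}^{\le0}$, so it has positive length. But $\Phi_kR_k=S_k[-1]$ has length $-1$. Hence $\Gamma_j\ne\Gamma_k$. ∎

By (1), a reduced word in the Weyl group gives a reduced sequence, since the classes $[R_j]$ are then positive roots.

## 3. Shortening complexes by spherical twists

The goal of this section is the following theorem. There is no condition on $K^2$.

**Theorem 3.1.** *Let $E\in\mathbf D^{[b,t]}$ be clean, with $b<t$ and $\mathcal H^tE$ null. Assume one of the following.*

- *(i) The support of $E$ has dimension at most one.*
- *(ii) $\mathcal H^{t-1}E$ is torsion, and the $(-2)$-curves of $X$ have negative definite intersection matrix.*

*Then $\Phi E\in\mathbf D^{[b,t-1]}$ for some $\Phi\in B$.*

### 3.1. Cohomology objects of a clean complex

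**Lemma 3.2.** *Use either the standard t-structure or that of $\mathcal A$. Let $E$ be clean, with cohomology objects $H^l$ that vanish for $l>t$. If $M=H^t$ is null, then $\operatorname{Ext}^1(M,H^l)=0$ for all $l$.*

*Proof.* Since $\operatorname{Ext}^{>2}=0$, a map $\alpha\colon M\to H^l[1]$ lifts to $(\tau_{\le l}E)[l+1]$. This gives $\beta\colon M\to E[l+1]$. The composite of $\beta$ with $E[t]\to M$ is zero, because $E$ is clean. So $\beta$ factors through $(\tau_{<t}E)[t+1]$, which lies in degrees $\le-2$.

Therefore the image of $\beta$ in $\operatorname{Hom}(M,(\tau_{\ge l}E)[l+1])$ is zero. The group $\operatorname{Ext}^1(M,H^l)$ injects into this one, so $\alpha=0$. ∎

**Lemma 3.3.** *Let $E\in\mathbf D_{\mathcal A}^{\le t}$ be clean, and put $M=\mathcal H_{\mathcal A}^tE$. Let $I\subset\mathcal S$ and $l\in\mathbb Z$ satisfy $\mathbf R\mathrm{Hom}(S,\mathcal H_{\mathcal A}^jE)=0$ for all $S\in I$ and $j<l$.*

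*If $S\in I$ is a subobject of $\mathcal H_{\mathcal A}^lE$, then $T_SE$ satisfies the same hypotheses. Every sequence of such moves is reduced and satisfies $\operatorname{Hom}(M,R_j)=0$ for all $j$.*

*Proof.* The inclusion lifts to $S\to E[l]$. If $M\to S$ were nonzero, the composite $E[t]\to M\to S\to E[l]$ would be nonzero on cohomology. So $\operatorname{Hom}(M,S)=0$, and $T_SE\in\mathbf D_{\mathcal A}^{\le t}$ by (2.5). The cohomology objects in degrees below $l$ do not change.

Along a sequence of moves we therefore have $\operatorname{Hom}(E[t],R_j)=0$ and $\operatorname{Hom}(R_j,E[l])\ne0$. The cohomology objects of $R_j$ have composition factors in $I$, so the second condition excludes $R_j\in\mathcal A[1]$. By Lemma 2.5(1) and induction, $R_j\in\mathcal A$. The first condition now says that $\operatorname{Hom}(M,R_j)=0$. ∎

Given $b$ and $t$, call $E$ *prepared* if $E\in\mathbf D_{\mathcal A}^{[b,t]}$ and $\mathcal H_{\mathcal A}^bE$ has no subobject in $\mathcal S$.

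**Lemma 3.4.** *Let $E\in\mathbf D^{[b,t]}$ be clean. Assume that $\mathcal H^tE$ is torsion and that $\mathcal H^bE$ has no nonzero subsheaf of finite length supported on $Z$. Then some element of $B_JE$ is prepared.*

*Proof.* By (2.1), $B_J$ contains tensoring with a $\pi$-ample line bundle. So we may assume $\mathcal H^tE\in\mathcal T$, and then $E\in\mathbf D_{\mathcal A}^{[b,t]}$. Apply the moves of Lemma 3.3 with $I=\mathcal S$ and $l=b$. We must show that they stop.

Let $A\in\mathcal A$ satisfy $\operatorname{Hom}(A,E[b])=0$. We claim that $\operatorname{Hom}(A,R_k)=0$ for all $k$. By induction $\Phi_{k-1}A\in\mathcal A$, and then
$$\operatorname{Hom}(\Phi_{k-1}A,S_k)\subset\operatorname{Hom}(\Phi_{k-1}A,\Phi_{k-1}E[b])=0.$$

Taking $A\in\mathcal F[1]$ shows that every $R_k$ is a sheaf, so $\Gamma_k$ is effective. Taking $A=\mathcal O_C(n)$ with $n\gg0$ shows that $\Gamma_k\cdot C$ is bounded below for every $C\in J$. By negative definiteness the $\Gamma_k$ are bounded. They are distinct, so the sequence is finite. ∎

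### 3.2. Proof of Theorem 3.1

Suppose that $\mathcal H^tE'\ne0$ for every $E'\in BE\cap\mathbf D^{[b,t]}$.

**Step 1: the choice of $J$.** For such an $E'$, let $P+N$ be the Zariski decomposition of the support cycle of $\mathcal H^tE'$. Thus $P$ is the largest effective nef $\mathbb Q$-divisor below this cycle, $N$ has negative definite support, and $P$ is orthogonal to the components of $N$.

The support of $N$ is an ADE configuration of bounded rank, so the denominators are bounded. We may therefore assume that $E$ minimizes first the degree of $P$ with respect to an ample divisor, and then the number of components of $N$.

Let $J$ be the set of these components. The sheaf $\mathcal H^tE$ is rigid by Lemma 3.2. So it is pure, its support cycle has negative square, and $J\ne\emptyset$. In case (ii), $P=0$. We claim:

> (∗) If $E'\in B_JE\cap\mathbf D^{[b,t]}$, then $\mathcal H^tE'$ has support cycle $P+N'$, where $N'=\sum_{C\in J}n_CC$ and every $n_C>0$.

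Since $B_J$ changes nothing outside $Z$, only positivity needs proof. If $N'\ge0$, it follows from the second minimality. Otherwise let $N'_+$ be obtained by dropping the negative coefficients. The positive part of $P+N'$ is at most that of $P+N'_+$, which is $P$. It cannot equal $P$, and this contradicts the first minimality.

We have $Z\subset\operatorname{Supp}\mathcal H^tE$ and $E$ is clean. So $\mathcal H^bE$ has no subsheaf $\mathcal O_z$ with $z\in Z$, and Lemma 3.4 applies. From now on, $E$ denotes a prepared element of this $B_J$-orbit. The object $M=\mathcal H_{\mathcal A}^tE$ is null, because $\mathcal H^{t-1}E$ is torsion.

**Step 2: the quotients of $M$.** We show that each of the sets
$$\{c_1(M/M')-P:\ M'\subset M,\ M'\in\mathcal A_Z\},\qquad\{c_1(Q):\ M\twoheadrightarrow Q\in\mathcal A_Z\}\tag{3.1}$$
generates $\mathbb RJ$ as a convex cone. It suffices to show that every $0\ne\Theta\in\mathbb RJ$ has positive intersection with some member of each set.

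If $\Theta\cdot C<0$ for some $C\in J$, put $S=\mathcal O_C(-1)$ and replace $(E,\Theta)$ by $(T_S^{-1}E,s_C\Theta)$, where $s_C$ is the reflection. Repeating this follows a reduced word in the finite Weyl group. We arrive at $(E_1,\Theta_1)$ with $\Theta_1\cdot C\ge0$ for all $C\in J$. Here $E_1=\Phi^{-1}E$, and $\Phi$ comes from a reduced sequence of sheaves $\mathcal O_C(-1)$.

We have $E_1\in\mathbf D_{\mathcal A}^{\le t}\subset\mathbf D^{\le t}$, and we claim that $E_1\in\mathbf D^{\ge b}$. Otherwise its lowest cohomology sheaf $F$ lies in a degree $j<b$ and is supported on $Z$. This gives a nonzero map $\Phi F[-j]\to E$.

The objects $R_i$ attached to $\Phi$ are extensions of sheaves $\mathcal O_C(-1)$, so they are sheaves. By Lemma 2.5, $\Phi(\mathcal F[1])\subset\mathcal A$ and $\Phi\mathcal T\subset\mathbf D_{\mathcal A}^{\le1}$. Hence $\Phi F[-j]$ lies in $\mathbf D_{\mathcal A}^{\le b}$ and is supported on $Z$. Such an object has no nonzero map to a prepared one. This proves the claim, so (∗) applies to $E_1$.

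Consider two quotients $Q_1$ of $\mathcal H_{\mathcal A}^tE_1$. The first is the sheaf $\mathcal H^tE_1$. The second is the image in $\mathcal A$ of the map to $\mathcal H^tE_1\otimes\mathcal O_Z$; it is a sheaf with support $Z$. In both cases (∗) gives $\Theta_1\cdot c_1(Q_1)>0$.

We now carry these quotients back, one twist at a time. Suppose that $\Theta\cdot C<0$ and that $Q'$ is a quotient of $\mathcal H_{\mathcal A}^t(T_S^{-1}E)=\mathcal H_{\mathcal A}^0(T_S^{-1}M)$. Then
$$\operatorname{Hom}(Q',S)\subset\operatorname{Hom}(M,S[-1])=0,$$
so $T_SQ'\in\mathcal A$. By (2.5), the cokernel of the induced map $M\to T_SQ'$ is $S^{\oplus c}$ for some $c$. Its image $Q$ agrees with $Q'$ outside $Z$, and
$$\Theta\cdot c_1(Q)=s_C\Theta\cdot c_1(Q')-c\,\Theta\cdot C\ \ge\ s_C\Theta\cdot c_1(Q').$$
Since $\Theta\cdot P=0$, the assertion about (3.1) follows.

**Step 3: a test object.** Let $I(E)\subset\mathcal S$ be the set of composition factors of those subobjects of $M$ that lie in $\mathcal A_Z$. It is nonempty by Step 2. Choose the prepared $E$ so that $I=I(E)$ is minimal.

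Let $l$ be the least index with $\mathbf R\mathrm{Hom}(S,\mathcal H_{\mathcal A}^lE)\ne0$ for some $S\in I$. Then $l\le t$. If some $S\in I$ is a subobject of $\mathcal H_{\mathcal A}^lE$, replace $E$ by $T_SE$. The result is prepared: use Lemma 3.3 and
$$\operatorname{Hom}(S',T_SE[b])=\operatorname{Hom}(T_S^{-1}S',E[b])=0\qquad(S'\in\mathcal S).$$
The top cohomology object changes only by copies of $S$. So $I(E)$ does not grow, and hence stays the same. The index $l$ does not decrease.

If this process were infinite, $l$ would eventually be constant. From that point on we would have an infinite reduced sequence with $\operatorname{Hom}(M,R_j)=0$. By Lemma 2.5(2), $\Gamma_k\cdot c_1(Q)$ would be bounded below for each quotient $Q\in\mathcal A_Z$ of $M$. By Step 2 the $\Gamma_k$ would be bounded, contradicting Lemma 2.5(3).

We may therefore assume that $L=\mathcal H_{\mathcal A}^lE$ has no subobject in $I$.

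**Step 4: the contradiction.** Let $M'\subset M$ lie in $\mathcal A_Z$. Then $\operatorname{Hom}(M',L)=0$, and $\operatorname{Ext}^1(M,L)=0$ by Lemma 3.2. So $\operatorname{Ext}^1(M/M',L)=0$. Thus $\chi(M/M',L)\ge0$, with equality only if $\mathbf R\mathrm{Hom}(M/M',L)=0$.

By Step 2, there is a convex combination $v$ of classes $[M/M']$ with $c_1(v)=P$, in which any prescribed $M'$ has positive weight. By (2.2),
$$\chi(v,L)=\operatorname{rank}(L)\chi(v)-P\cdot c_1(L).$$
In case (i), $L$ has rank zero and $c_1(L)$ is effective up to curves of $J$. In case (ii), $P=0$, $\operatorname{rank}L\le0$ and $M\in\mathcal A_Z$, so $\chi(v)\ge0$. In both cases $\chi(v,L)\le0$.

It follows that $\mathbf R\mathrm{Hom}(M/M',L)=0$ for every $M'$. Hence $\mathbf R\mathrm{Hom}(S,L)=0$ for every $S\in I$, contradicting the choice of $l$. ∎

### 3.3. Objects of rank zero

**Corollary 3.5.** *An exceptional object of rank zero is $B$-equivalent to a shifted line bundle on a $(-1)$-curve.*

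*Proof.* Shift $E$ as in Lemma 2.3. By Theorem 3.1 we may assume $E^\vee[1]\in\mathbf D^{\le0}$. Then $E\in\mathbf D^{\ge0}$, and Theorem 3.1 with $b=0$ makes $E$ a sheaf. Since $c_1(E)^2=-1$, some component $\Gamma\ne D$ of its support has $c_1(E)\cdot\Gamma<0$. Now iterate Lemma 2.2(2). ∎

**Remark 3.6.** Suppose that an exceptional collection has a member of rank zero. Move this member to the front by mutating the others. After a shift, an element of $B$ and tensoring with a line bundle, it becomes $\mathcal O_e(-1)$ for a $(-1)$-curve $e$. By Orlov's blowup formula [Or], the other members are then pulled back from the contraction of $e$.

## 4. Exceptional objects with the same class

In this section we prove (1) and (2), and show that (2) fails in negative degree.

We use a standard fact about Weyl groups [Ka, Proposition 3.12]. If $w$ sends a dominant functional $f$ on the root lattice to a dominant functional, then $w$ is a product of simple reflections in roots killed by $f$.

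### 4.1. Uniqueness up to twists

**Proposition 4.1.** *Exceptional objects of rank zero with the same class differ by an element of $B^0$ and an even shift.*

*Proof.* Write the objects as $\Phi\mathcal O_e(a)[m]$ and $\Phi'\mathcal O_{e'}(a')[m']$. By (2.1), $\Phi'^{-1}\Phi$ acts on $K_0(X)$ as $(-\otimes\mathcal O(\Gamma))\circ w$. Here $\Gamma$ is a combination of $(-2)$-curves, and $w$ is a product of reflections in classes $[\mathcal O_C(-1)]$.

Comparing first Chern classes and their degrees on $D$ gives $w(e)=e'$ and $m\equiv m'\pmod 2$. Both $e$ and $e'$ meet all $(-2)$-curves nonnegatively. So $w$ is a product of reflections belonging to curves disjoint from $e$.

Lift these reflections to twists, and compose with $-\otimes\mathcal O(\Gamma)$ to get $\Psi\in B$. Then $\Psi\mathcal O_e(a)$ is a line bundle on $e=e'$ with the class of $\mathcal O_{e'}(a')$, so it equals $\mathcal O_{e'}(a')$. The required element of $B^0$ is $\Phi'\Psi\Phi^{-1}$. ∎

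**Theorem 4.2.** *Assume (a) or (b). Let $(E_1,\dots,E_n)$ and $(E'_1,\dots,E'_n)$ be exceptional collections with $[E_i]=[E_i']$ of nonzero rank. Then there is $\Phi\in B^0$ such that $\Phi E_i\cong E'_i$ up to even shifts for all $i$.*

*Proof.* Let $J$ consist of all $(-2)$-curves. We bring each collection into a normal form.

**Step 1: moving into the heart.** Shift the $E_i$ as in Lemma 2.3, and put $G=\bigoplus E_i$. By Theorem 3.1(ii) we may assume $G^\vee\in\mathbf D^{\le1}$. Its cohomology in degree one is torsion, so $G\in\mathbf D^{\ge0}$. A second application gives $G\in\mathbf D^{[0,1]}$.

By Lemmas 2.1 and 3.4, we may assume that $G$ is prepared. Then $\mathcal H_{\mathcal A}^0G$ lies in $\mathcal A_Z$ and has no simple subobject, so it is zero. After a shift, every $E_i$ lies in $\mathcal A$.

**Step 2: dominance.** For $S\in\mathcal S$, cleanness gives $\operatorname{Hom}(S,G)=0$ or $\operatorname{Hom}(G,S)=0$. So one of $T_S^{\pm1}G$ lies in $\mathcal A$. We can therefore move the classes by any element of the product $W$ of the affine Weyl groups, while staying in $\mathcal A$.

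The functional $-\chi(-,E_1)$ is positive on the class of a point, so it can be made dominant. Its stabilizer is then a finite parabolic subgroup. Use this subgroup for $E_2$, and continue. We obtain
$$\chi(S,E_j)\le0\ \text{ for }S\in I_{j-1},\quad\text{where } I_j=\{S\in\mathcal S:\chi(S,E_i)=0\text{ for }i\le j\}.\tag{4.1}$$
Let $\mathcal A_j$ be the extension closure of $I_j$.

**Step 3: vanishing.** Call $A\in\mathcal A$ *$j$-good* if $\mathbf R\mathrm{Hom}(A,E_i)=0$ for $i\le j$, and $A|_U=V[1]$ for a bundle $V$ with $V|_D$ stable. Put $\mu(A)=\mu(V)$. We prove the following by induction on $j$.

- $(\alpha_j)$ $E_j$ has no nonzero subobject or quotient in $\mathcal A_{j-1}$.
- $(\beta_j)$ Let $A,A'$ be $j$-good with $\mu(A)\ge\mu(A')$. If $Q\in\mathcal A_Z$ is a quotient of $A$ and a subobject of $A'$, then $Q\in\mathcal A_j$.

The statement $(\beta_0)$ is trivial. Note that $(\alpha_j)$ implies $\mathbf R\mathrm{Hom}(\mathcal A_j,E_j)=0$.

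*Proof of $(\alpha_j)$.* Every map from $E_j$ to an object of $\mathcal A_Z$ factors through the truncation $\tau_{\ge0}E_j$ for ${}^0\mathrm{Per}(X/Y)$. This truncation is supported on $Z$, so the quotients of $E_j$ in $\mathcal A_Z$ have bounded length.

Let $Q$ be a maximal quotient in $\mathcal A_{j-1}$, with kernel $A$. A map $A\to E_j$ that vanishes on $U$ has image in $\mathcal A_{j-1}$ by $(\beta_{j-1})$, so it is zero by maximality. Lemma 2.4 now gives $\operatorname{Hom}(A,E_j)=\mathbf k$. As $E_j$ is exceptional, $\operatorname{Ext}^1(Q,E_j)=0$. Thus $\chi(Q,E_j)\ge\hom(E_j,Q)$, and (4.1) forces $Q=0$.

Suppose next that $S\subset E_j$ with $S\in I_{j-1}$. The same reasoning gives $\operatorname{Hom}(E_j,E_j/S)=\mathbf k$. So $\operatorname{Ext}^1(E_j,S)=0$ and $\chi(S,E_j)>0$, again contradicting (4.1).

*Proof of $(\beta_j)$.* By $(\beta_{j-1})$ we have $Q\in\mathcal A_{j-1}$. By $(\alpha_j)$ and (4.1), it suffices to show that $\operatorname{Ext}^1(Q,E_j)=0$. Put $A''=\ker(A\to Q)$. Then
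$$\operatorname{Ext}^1(Q,E_j)\cong\operatorname{Hom}(A'',E_j)\cong\operatorname{Hom}(E_j,(A'/Q)\otimes K)^*.$$
If $\mu(A)>\mu(E_j)$, use the first Hom space, and otherwise use the second. By Lemma 2.4, every map in the chosen space vanishes on $U$. The objects $A''$, $A'/Q$ and $E_j$ are $(j-1)$-good, and $K$ is trivial near $Z$. So the image of the map lies in $\mathcal A_{j-1}$ by $(\beta_{j-1})$, and it is zero by $(\alpha_j)$.

**Step 4: comparison.** Let $\Psi,\Psi'\in B$ put the two collections in this normal form. The shifts used for $E_i$ and $E_i'$ have the same parity. Each $[\mathcal O_C(a)]$ is a real root, so $\Psi'\Psi^{-1}$ acts on $K_0(X)$ as an element of $W$.

Applying the fact on dominant functionals $n$ times shows that this element is a product of reflections in $I_n$. The corresponding twists fix every $\Psi E_i$. After changing $\Psi$ by these twists, $\Psi$ and $\Psi'$ act equally on $K_0(X)$.

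It remains to show that two collections in normal form with equal classes are isomorphic. Suppose that $E_i\cong E'_i$ for $i<j$. By Step 3, a map from $E_j$ to $E'_j$ or to $E'_j\otimes K$ that vanishes on $U$ is zero. The same holds with the roles exchanged.

By Lemma 2.4, $\operatorname{Ext}^2$ therefore vanishes in both directions. Both Euler characteristics are $1$, so there are nonzero maps in both directions. They are isomorphisms on $U$, so their composites are nonzero scalars. ∎

### 4.2. Vector bundles and the elliptic case

**Proposition 4.3.** *Assume $K^2\ge0$. If $E$ is exceptional of nonzero rank, exactly one exceptional vector bundle has class $\pm[E]$.*

*Proof.* Let $F,F'$ be two such bundles. Lemma 2.4 with $J=\emptyset$ gives $\operatorname{Ext}^2(F,F')=0$. So there is a nonzero map $F\to F'$, and it is an isomorphism by the same lemma.

For existence, deform $E$ as in §2.3. By Lemma 2.3, its generic fibre is a shift of a bundle $V$ with stable restriction to $\bar D$. So $V$ is slope stable for $-K$, and its rank $n$ is prime to $K\cdot c_1(V)$ [At].

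Let $H_0$ be relatively ample. Put $H=-mK+nH_0$, with $m\gg0$ and $m\equiv1\pmod n$. Then $V$ is $H$-stable, and its $H$-degree is prime to $n$. By Langton's theorem [La], $V$ has a torsion-free semistable flat limit $F$ on $X$, which is stable by coprimality.

Thus $\operatorname{End}F=\mathbf k$, $\operatorname{Ext}^2(F,F)=0$ and $\chi(F,F)=1$. So $F$ is exceptional, and it is locally free by Lemma 2.3. ∎

**Lemma 4.4.** *Assume (c). For every object $E$ there is an autoequivalence $\Psi$ with $\Psi B\Psi^{-1}\subset B$ and $\operatorname{rank}\Psi^{-1}E=0$.*

*Proof.* Let $q\colon X\to\mathbb P^1$ be the fibration given by $|D|$. A $(-1)$-curve $\sigma$ is a section. The relative dualizing sheaf is a pullback and $R^1q_*\mathcal O$ is a line bundle, so $q^*$ is a spherical functor. Its twist $T=\operatorname{Cone}(q^*\mathbf Rq_*\to\mathrm{id})$ is an autoequivalence [AL].

On the rank and fibre degree $(n,d)$, the functor $T$ acts by $(n,d)\mapsto(n-d,d)$. Tensoring with $\mathcal O(\pm\sigma)$ acts by $(n,d)\mapsto(n,d\pm n)$. These maps generate $\mathrm{SL}_2(\mathbb Z)$ as a monoid. So it suffices to check that $TBT^{-1}\subset B$.

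By (2.1), $B$ is generated by the twists in $\mathcal O_C(-1)$ and $\mathcal O_C$. The functor $T$ fixes the first. It sends the second to $G[1]$, where $G$ is the ideal of $C$ in its fibre. This is a null spherical sheaf, so $T_G\in B$ by §2.1. ∎

**Corollary 4.5.** *Assertions (1) and (2) hold in cases (a), (b) and (c).*

*Proof.* In cases (a) and (b), the first half of (2) is Proposition 4.1 and Theorem 4.2. In case (c), Lemma 4.4 reduces it to Proposition 4.1. In all cases the twists lie in $B$. The second half of (2) is Proposition 4.3.

Together with Corollary 3.5, this gives (1) with inverse twists allowed. By (2.1), an inverse twist is a twist composed with tensoring by a line bundle. All these line bundles can be moved to the right and absorbed into $F$. ∎

### 4.3. Failure in negative degree

**Proposition 4.6.** *Assume that $K^2<0$ and that $X$ has no $(-2)$-curve. Then $X$ has no spherical object, and infinitely many exceptional bundles of rank two have the same class.*

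*Proof.* The cohomology sheaves of a spherical object are rigid, and $K$ is numerically trivial on their supports. By Lemma 2.1 they are null, hence zero.

For disjoint $(-1)$-curves $e_1,e_2,e_3$, put $\gamma=e_1+e_2-e_3$. Then $H^*(\mathcal O(\gamma))=0$, so $(\mathcal O,\mathcal O(-\gamma))$ is an exceptional pair. By (2.4), $\mathbf R\Gamma(\mathcal O(-\gamma))=\mathbf k[-1]$. Mutation gives an exceptional bundle
$$0\to\mathcal O(-\gamma)\to E_\gamma\to\mathcal O\to0 .$$

Present $X$ as a blowup of $\mathbb P^2$, with line class $h$ and exceptional curves $e_1,\dots,e_n$, where $n\ge10$. In every such presentation the points are distinct and no three are collinear. So quadratic transformations can be iterated. For every $w$ in the Weyl group of type $E_{10}$, the classes $we_i$ are therefore disjoint $(-1)$-curves.

This group fixes $\kappa=3h-e_1-\dots-e_{10}$, and
$$\gamma+\kappa=3h-2e_3-e_4-\dots-e_{10}$$
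is a real root. The real roots form one infinite orbit, closed under negation, and only finitely many have a given degree. Hence $h\cdot w\gamma$ is unbounded below.

Choose a sequence $\gamma_i=w_i\gamma$, constant modulo $2$, with $h\cdot\gamma_i\to-\infty$. Tensor each $E_{\gamma_i}$ with a line bundle so that all have the same first Chern class $c$. They then have the same class, since $\chi(E,E)=1$ determines $c_2$. They contain line bundles of degree $h\cdot(c-\gamma_i)/2\to\infty$, so infinitely many of them are nonisomorphic. ∎

## 5. Constructibility of exceptional collections

We first treat the generic surfaces of degree zero, and then specialize.

### 5.1. Generic surfaces of degree zero

In this subsection $\mathbf k$ is uncountable of characteristic zero, $K^2=0$, $D$ is smooth, and $\operatorname{Pic}X\to\operatorname{Pic}D$ is injective. Then no curve is disjoint from $D$. An exceptional bundle is determined by its restriction to $D$, since this restriction determines its class.

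We write $\mu_H$ for the slope with respect to $H$.

**Lemma 5.1.** *A nonzero vector bundle $G$ with $\operatorname{Ext}^{>0}(G,G)=0$ has an exceptional direct summand.*

*Proof.* We may assume that $G$ is indecomposable. By (2.4), $\operatorname{End}G=\operatorname{End}(G|_D)$. So $G|_D$ is indecomposable, and hence an iterated extension of one stable bundle $V$ [At]. In particular $G$ is $\mu_D$-semistable. Choose an ample $H$ so close to the ray of $D$ that every subsheaf with $\mu_H\ge\mu_H(G)$ has $\mu_D=\mu_D(G)$.

Let $F\subset G$ be Gieseker stable with maximal reduced Hilbert polynomial. Let $G_1$ be the largest subsheaf that is an iterated extension of $F$. Then $G/G_1$ is torsion-free and $\operatorname{Hom}(G_1,G/G_1)=0$. Since $-K$ is effective, Mukai's lemma applies, and both $G_1$ and $G/G_1$ are rigid. Thus $\chi(F,F)>0$, and $F$ is an exceptional bundle.

Repeating this with $G/G_1$ filters $G$ by exceptional bundles. By the choice of $H$ they have the same $D$-slope as $G$. So they all restrict to $V$, and they are isomorphic. The filtration splits, and $G=F$. ∎

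**Proposition 5.2.** *Every exceptional collection on $X$ extends to a full one.*

*Proof.* Let $\mathcal B=\langle E_1,\dots,E_n\rangle$, and assume $\mathcal B^\perp\ne0$. It suffices to find an exceptional object in $\mathcal B^\perp$. This question is unchanged by mutations and by the rotation to $(E_2,\dots,E_n,E_1(D))$.

If these moves produce a member of rank zero, Remark 3.6 reduces the problem to a del Pezzo surface, where [KO] applies. Otherwise choose the collection so that it consists of bundles whose ranks $r_i$ have minimal sum. Put $E_{n+1}=E_1(D)$ and
$$\xi_i=c_1(E_{i+1})/r_{i+1}-c_1(E_i)/r_i .$$
Then $\sum_{i=1}^nD\cdot\xi_i=D^2=0$.

Suppose that not all $D\cdot\xi_i$ vanish. Then $n\ge2$, and after rotating, $D\cdot\xi_1>0$. Riemann–Roch gives
$$\chi(E_1,E_2)=r_1r_2\,D\cdot\xi_1,\qquad\xi_1^2=D\cdot\xi_1-r_1^{-2}-r_2^{-2},$$
and $\xi_1\cdot\xi_2=r_2^{-2}$ if $n\ge3$.

Neither mutation of $(E_1,E_2)$ lowers the sum of the ranks. This means that $D\cdot\xi_1\ge2r_1^{-2}$ and $D\cdot\xi_1\ge2r_2^{-2}$. Hence $\xi_1^2\ge0$, with equality only if $r_1=r_2$ and $D\cdot\xi_1=2r_1^{-2}$. If $n\ge3$, some combination of $\xi_1$ and $\xi_2$ has positive square. So one of the following three cases occurs.

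**Case 1: some $v\in K_0(\mathcal B)$ of rank zero has $c_1(v)^2>0$.**

Choose $p\in D$ so that no positive multiple of $p$ comes from $\operatorname{Pic}X$. Then no curve meets $D$ only in $p$. Take the triangle
$$G\to\mathcal O_p\to A,\qquad G\in\mathcal B,\quad A\in\mathcal B^\perp.$$

We first show that $\operatorname{rank}G\le0$. Let $N\subset K_0(\mathcal B)$ be the sublattice of rank zero. We have $\chi(N,G)=0$ and $\chi(G,G)=\operatorname{rank}G$. The Euler form on $K_0(\mathcal B)$ has determinant one. So if $\operatorname{rank}G\neq0$, then $\operatorname{rank}G\cdot\det(\chi|_N)>0$. By the Hodge index theorem, $\chi|_N$ has exactly one negative eigenvalue, so its determinant is not positive. This proves the claim.

Put $F=\operatorname{Cone}(G|_D\to\mathcal O_p)$. Compute the projection to $\mathcal B$ one member at a time, using (2.4). This gives
$$F=T_{E_1|_D}\cdots T_{E_n|_D}(\mathcal O_p).$$
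So $F$ is a shifted point sheaf or a shifted stable bundle. Moreover $F\in\mathbf D^{\le0}$ and $\mathcal H^0F$ is torsion, since twists by bundles preserve this pair of properties. There is a triangle
$$\mathcal O_p[1]\to A|_D\to F.\tag{5.1}$$

*Suppose that $\operatorname{rank}G<0$.* Then $F=V[j]$ with $V$ a bundle and $j\ge2$ even. The top cohomology sheaf of $G|_D$ is $\mathcal O_p$, in degree zero. By the choice of $p$, it follows that $p$ is an isolated point of the support of $\mathcal H^0G$.

If (5.1) were split, the same would hold for $\mathcal H^{-1}A$. Then $\operatorname{Ext}^1(\mathcal H^0G,\mathcal H^{-1}A)\ne0$, contradicting (2.3). So $j=2$, and $A|_D=\ker(V\to\mathcal O_p)[2]$.

Thus $A[-2]$ is a vector bundle near $D$, and $\mathbf R\mathrm{Hom}(A,A)=\mathbf R\mathrm{Hom}(\mathcal O_p,A)$ is concentrated in degree zero. The remaining cohomology sheaves of $A$ and $A^\vee$ are rigid with finite support, so they vanish. Hence $A[-2]$ is a vector bundle, and Lemma 5.1 applies.

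*Suppose that $\operatorname{rank}G=0$.* Then $c_1(A)^2=-\chi(A,A)=0$ and $c_1(A)\cdot c_1(v)=0$, so $c_1(A)=0$. By (5.1), $F$ is a shift of $\mathcal O_p$, and $A|_D$ is supported at $p$. So $A$ has finite support. It is orthogonal to $E_1$, hence zero.

Now $\mathcal O_p\in\mathcal B$, so the supports of objects of $\mathcal B^\perp$ miss $p$ and have dimension at most one. Since the $E_i$ are bundles, $\mathcal B^\perp$ is closed under taking cohomology sheaves. Let $M\in\mathcal B^\perp$ be a nonzero sheaf. It is pure, and $c_1(M)^2<0$ because $c_1(M)\cdot c_1(v)=0$.

By Lemma 2.2(1), for some $(-1)$-curve $e$ the sheaf $M$ has a subsheaf $\mathcal O_e(a)$ and a quotient $\mathcal O_e(a')$ with $a'\le a$. Thus $\operatorname{Hom}(E_i,\mathcal O_e(a))=0$ and $\operatorname{Ext}^1(E_i,\mathcal O_e(a'))=0$. Hence $\mathcal O_e(a)\in\mathcal B^\perp$.

**Case 2: $n=2$, $r_1=r_2$ and $D\cdot\xi_1=2r_1^{-2}$.**

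The degrees of $E_1$ and $E_2$ on $D$ are prime to $r_1$ and differ by $2/r_1$. So $r_1=1$, and we may assume that the pair is $(\mathcal O,\mathcal O(f))$. Here $f^2=0$, $f\cdot D=2$, $h^0(f)=2$ and $h^0(f+K)=0$.

The last condition shows that all components of a member of $|f|$ are smooth rational. Each has positive degree on $D$. So the member is either irreducible or a pair of $(-1)$-curves meeting once. Thus $|f|$ defines a ruling. For a component $e$ of a singular fibre, $\mathcal O_e(-1)\in\mathcal B^\perp$.

**Case 3: all $E_i$ have the same $D$-slope.**

The restrictions $E_i|_D$ are nonisomorphic stable bundles. So the $E_i$ are mutually orthogonal by (2.4). By transpositions and rotations, we may twist each of them by any multiple of $D$.

Choose an ample rational class $H$ near the ray of $D$ for which all $E_i$ are stable. After such twists,
$$|\mu_H(E_i)-\mu_H(E_j)|<H\cdot D\quad\text{for all }i,j.\tag{5.2}$$
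These inequalities also hold for every $H_s=H-sD$.

By the cone theorem, $H_s$ is ample for $0\le s<s_1$ and nef for $s=s_1$, where $s_1=\min_eH\cdot e$ is taken over the $(-1)$-curves. The classes $H$ with $H_{s_1}^2=0$ lie locally in finitely many hypersurfaces, so we may assume $H_{s_1}^2>0$.

Put $G=\bigoplus E_i$. We find $s\in[0,s_1]$, an index $i$ and an exact sequence $0\to F\to E_i\to Q\to0$ with these properties:

- $F$ is a nonzero bundle, and $Q\ne0$;
- $F$ and all $E_j$ are $H_s$-semistable, and $\mu_{H_s}(F)=\mu_{H_s}(E_i)$;
- $\operatorname{Hom}(F,Q)=0$ and $\operatorname{Ext}^2(Q,G)=0$.

Let $s\le s_1$ be the largest value for which all $E_j$ are semistable.

If $s<s_1$, some $E_i$ becomes unstable just after $s$. Take $F$ to be its maximal destabilizing subsheaf there. Walls are locally finite in the ample cone, so $F$ and $Q$ are $H_s$-semistable of the same slope. Then $\operatorname{Ext}^2(Q,G)=0$ by (5.2).

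If $s=s_1$, choose $e$ with $H_s\cdot e=0$. By (5.2),
$$H^1(\mathcal End\,G|_e)\subset H^2((\mathcal End\,G)(-e))=\operatorname{Hom}(G,G(e+K))^*=0.$$
So the summands of $G|_e$ have degrees in $\{c,c+1\}$, where $c$ occurs in some $E_i$. Let $Q$ be the quotient of $E_i|_e$ formed by the summands of degree $c$. Then $F|_e$ is a sum of copies of $\mathcal O_e(c+1)$, and the required properties follow.

In both situations, (5.2) shows that all $\operatorname{Ext}^2$ groups among $F$ and $G$ vanish. The exact sequence gives
$$\operatorname{Hom}(G,F)=\operatorname{Ext}^1(F,G)=\operatorname{Ext}^1(F,F)=0.$$
So the universal extension
$$0\to F\to\tilde F\to\bigoplus_j\operatorname{Ext}^1(E_j,F)\otimes E_j\to0$$
lies in $\mathcal B^\perp$, and $\operatorname{Ext}^{>0}(\tilde F,\tilde F)=\operatorname{Ext}^{>0}(F,\tilde F)=0$. Lemma 5.1 finishes the proof. ∎

### 5.2. Specialization

**Theorem 5.3.** *Assertion (3) holds in cases (a), (b) and (c).*

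*Proof.* Use induction on the Picard number. If the collection has a member of rank zero, Remark 3.6 reduces the problem to a blowdown, which satisfies (a). By Lemma 4.4, this settles case (c).

In the remaining cases all ranks are nonzero. Deform the collection to $\bar X$. By [KO] or Proposition 5.2, it is there an initial segment of a full exceptional collection.

Fix a full exceptional collection $\mathbb F$ on $X$. Apply Theorem 6.1, whose proof does not use this section, to $\bar X$. It gives $g\in G_r$ such that the first members of $g\mathbb F$ have the same classes as the given collection. By Theorem 4.2, an autoequivalence carries them to the given collection, up to shifts. ∎

## 6. Transitivity of the braid group action

**Theorem 6.1.** *The group $G_r$ acts transitively on the exceptional collections of length $r=\operatorname{rank}K_0(X)$. In particular, all of them are full.*

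*Proof.* Use induction on the Picard number $\rho$. If $\rho\le2$, then $X$ is $\mathbb P^2$, $\Sigma_0$, $\Sigma_1$ or $\Sigma_2$. The theorem is then in [KO] and [IOU, Theorem 6.1]. For the first three surfaces, positive characteristic follows from characteristic zero by §2.3 and Corollary 4.5.

Assume $\rho\ge3$. Recall that autoequivalences commute with mutations.

**Step 1: the orbits $O(e)$.** Let $e$ be a $(-1)$-curve. By induction and Orlov's formula, all collections of length $r$ containing $\mathcal O_e(-1)$ are full and lie in one orbit $O(e)$.

Tensoring with a line bundle pulled back from the blowdown preserves $O(e)$. So does tensoring with $K$, because on a full collection the Serre functor is a product of mutations [Bo]. These line bundles generate $\operatorname{Pic}X$. Hence $O(e)$ contains every collection that has a line bundle on $e$ as a member.

By [Kuz, Theorem 5.8] (see also [Pe]), every exceptional basis of $K_0(X)$ can be mutated to one with three or four elements of rank one and all others of rank zero. Since $r\ge5$, Corollary 3.5 shows that every collection lies in $B\cdot O(e)$ for some $e$. It remains to prove that $O(e)$ is independent of $e$ and invariant under $B$.

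**Step 2: independence of $e$.** If $e\cdot e'=0$, some collection contains both $\mathcal O_e(-1)$ and $\mathcal O_{e'}(-1)$. So $O(e)=O(e')$.

If $e\cdot e'=1$, then $e+e'$ is a fibre of a ruling. By [Or], there is a full collection beginning with $(\mathcal O_e(-1),\mathcal O,\mathcal O(e+e'))$. One mutation gives $(\mathcal O,\mathcal O(e),\mathcal O(e+e'))$, and a second produces a line bundle on $e'$. Again $O(e)=O(e')$.

For an ample class $H\notin\mathbb RK$, put $s(H)=\min_eH\cdot e$. The cone theorem shows that $H+s(H)K$ is nef, and it is nonzero. If both $e$ and $e'$ attain the minimum, the Hodge index theorem gives $(e+e')^2\le0$. So $e\cdot e'\le1$.

The closed sets $\{H:H\cdot e=s(H)\}$ form a locally finite cover of the ample cone minus $\mathbb RK$, which is connected. Each is nonempty: take $H=H'-\varepsilon K$, with $H'$ the pullback of an ample class from the contraction of $e$. Hence all $O(e)$ coincide.

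**Step 3: invariance under twists.** Let $C$ be a $(-2)$-curve. Let $H\notin\mathbb RK$ be the pullback of an ample divisor from the contraction of $C$, and let $e$ minimize $H\cdot e$. The nonzero nef class $H+(H\cdot e)K$ is orthogonal to $C$ and $e$. By the Hodge index theorem, $C\cdot e\le1$.

If $C\cdot e=0$, every $T_{\mathcal O_C(a)}$ fixes $\mathcal O_e(-1)$, and so preserves $O(e)$.

If $C\cdot e=1$, the image $C'$ of $C$ on the blowdown is a $(-1)$-curve. So some collection in $O(e)$ contains the pullback $G$ of $\mathcal O_{C'}(-1)$. The nonsplit sequence
$$0\to\mathcal O_e(-1)\to G\to\mathcal O_C(-1)\to0$$
shows that $T_{\mathcal O_C(-1)}^{-1}G=\mathcal O_e(-1)$. Hence this twist preserves $O(e)$. The other twists along $C$ are its conjugates by powers of $\mathcal O(e)$. ∎

This completes the proof of Theorem 1.2.
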